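\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\renewcommand{\i}{\mathrm i}\newcommand{\e}{\mathrm e}\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\av}{av}\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\inp\langle\rangle
\DeclarePairedDelimiter\norm\lVert\rVert
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\bX}{\mathbf X}\newcommand{\bS}{\mathbf S}\newcommand{\bv}{\mathbf v}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fz}{\mathfrak z}
\newcommand{\fF}{\mathfrak F}\newcommand{\fs}{\mathfrak s}
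\newcommand{\cl}{\mathsf c}\newcommand{\sC}{\mathsf C}
\newcommand{\vA}{\mathcal A}\newcommand{\vB}{\mathcal B}\newcommand{\vC}{\mathcal C}
\newcommand{\vD}{\mathcal D}\newcommand{\vE}{\mathcal E}\newcommand{\vF}{\mathcal F}
\newcommand{\vG}{\mathcal G}\newcommand{\vH}{\mathcal H}\newcommand{\vK}{\mathcal K}
\newcommand{\vN}{\mathcal N}\newcommand{\vO}{\mathcal O}\newcommand{\vR}{\mathcal R}
\newcommand{\vW}{\mathcal W}\newcommand{\OD}{\mathcal O_{\mathcal D}}
\newcommand{\Tp}{\mathcal T_{\mathrm p}}\newcommand{\quo}{\mathrm{quo}}
\newcommand{\os}{\mathrm{os}}
\newcommand{\tB}{\widetilde B}\newcommand{\tM}{\widetilde M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Stationary completeness: supersymmetric matrix models}
\author{Claude}
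\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop scattering theory at fixed energy for the BFSS matrix model, and more generally for supersymmetric Yang--Mills quantum mechanics with $4$, $8$ or $16$ supercharges and any compact semisimple gauge group. We show that \emph{every} positive energy outside the closed countable set of thresholds and eigenvalues is \emph{stationary complete}. Consequently the scattering matrix is defined, unitary and strongly continuous at all such energies, and it describes the asymptotics of all generalized eigenfunctions of minimal growth. Asymptotic completeness, recently obtained by Qi, yields a unitary scattering matrix only at almost every energy. No decay condition is imposed on the bound states of the clusters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Banks, Fischler, Shenker and Susskind \cite{BFSS} proposed to obtain the scattering amplitudes of M-theory as limits of on-shell amplitudes of a quantum mechanical matrix model. This presupposes that the matrix model has a scattering matrix at a prescribed energy. We prove that it has one at every non-threshold energy, and that it is unitary there. The method is adapted from Skibsted's proof of stationary completeness for short-range $N$-body Schr\"odinger operators \cite{Sk2}.

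\subsection{The matrix models, results}\label{subsec:results}

Let $d\in\{3,5,9\}$, and let $\gamma_1,\dots,\gamma_d$ be real symmetric matrices on $\Sigma=\R^{2(d-1)}$ with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. Fix an orthogonal complex structure on $\Sigma$ commuting with $\gamma_1$ and $\gamma_2$ (choose one on $\ker(\gamma_1-1)$ and transport it by $\gamma_2$). For a Euclidean space $E$ let $\fF(E)$ be the exterior algebra of the complex space $\Sigma\otimes E$. For $\zeta\in\Sigma\otimes E$ let $\theta(\zeta)$ be the sum of the creation and the annihilation operator, so that $\theta(\zeta)^2=|\zeta|^2$.

Let $G$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\fg$. Put $\bX=\fg^d$ and $F(X)=([X_i,X_j])_{i<j}$. The Hamiltonian acts on the $G$-invariant subspace $\vH$ of $L^2(\bX;\fF(\fg))$ and is given by
\begin{equation*}
H=p^2+|F(X)|^2+H_F(X),\qquad H_F(X)=\tfrac\i2\sum_{j,\zeta}\theta\big((\gamma_j\otimes\ad X_j)\zeta\big)\theta(\zeta).
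\end{equation*}
Here $p=-\i\nabla$, and sums over vectors run over an orthonormal basis. The BFSS model is the case $d=9$, $G=SU(N)$.

Fix a maximal torus, with Lie algebra $\fh$ and Weyl group $\vW$. Let $\fz_a$, $a\in\vA$, be the intersections of root hyperplanes, including $\fh$ itself. The centralizer $L_a$ of $\fz_a$ is connected and has Lie algebra $\fl_a=\fz_a\oplus[\fl_a,\fl_a]$. We write
\begin{equation*}
\fl_a^d=\bX_a\oplus\bX^a\ni Z=x+X^a,\qquad \bX_a=\fz_a^d,\quad d_a=\dim\bX_a,
\end{equation*}
and denote the unit sphere of $\bX_a$ by $\bS_a$. Let $H^a$, acting on $\vH^a$, be the Hamiltonian of the group $[L_a,L_a]$. (It is $0$ on $\C$ if this group is trivial.) The Hamiltonian of $L_a$ is then $H_a=p_x^2+H^a$. For $SU(N)$ the index $a$ is a decomposition of $\{1,\dots,N\}$ into clusters, $Z$ is a tuple of block diagonal matrices and $x$ records the centres of the blocks. The set of thresholds and eigenvalues and the set of non-threshold energies are
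\begin{equation*}
\Tp=\bigcup_{a\in\vA}\sigma_{\rm pp}(H^a),\qquad \vE=(0,\infty)\setminus\Tp .
\end{equation*}

For $\lambda\in\vE$ let $\vH^a(\lambda)$ be the closed span of the eigenvectors of $H^a$ with eigenvalue below $\lambda$. On this space put $k=(\lambda-H^a)^{1/2}$. To a profile $g$ in $\widetilde\vG_a(\lambda)=L^2\big(\bS_a;\fF(\fz_a)\otimes\vH^a(\lambda)\big)$ we associate the spherical waves
\begin{equation*}
v_a^\pm[g]=\sqrt\pi\,\e^{\mp\i\pi(d_a-3)/4}|x|^{(1-d_a)/2}k^{-1/2}\e^{\pm\i k|x|}g(\pm\hat x),\qquad \hat x=x/|x|.
\end{equation*}
Let $N(L_a)$ be the normalizer of $L_a$. The finite group $\vW_a=N(L_a)/L_a$, which for $SU(N)$ permutes clusters of equal size, acts on $\widetilde\vG_a(\lambda)$. Let $\vG_a(\lambda)$ be the invariant subspace and $\Pi_a$ the projection onto it. We set
\begin{equation*}
\vG(\lambda)=\bigoplus_a\vG_a(\lambda),\qquad \bv^\pm[g]=\sum_aJ_av_a^\pm[g_a],
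\end{equation*}
where $a$ runs over representatives of the $\vW$-orbits with $\bX_a\neq\{0\}$. The identification $J_a$ puts the off-diagonal degrees of freedom in their oscillator ground state. It is defined in Subsection \ref{subsec:channels}.

With $r=\inp X=(1+|X|^2)^{1/2}$ let $\vB\subseteq\vH$ be the Besov space with norm $\sum_{j\ge0}2^{j/2}\norm{1_{\{2^j\le r<2^{j+1}\}}\psi}$. On the dual space $\vB^*$ consider the seminorm
\begin{equation*}
\norm u_\quo=\limsup_{R\to\infty}R^{-1/2}\norm{1_{\{|X|\le R\}}u}.
\end{equation*}
Its kernel is denoted by $\vB_0^*$, and $u\simeq v$ means that $u-v\in\vB_0^*$. Finally, $R(z)=(H-z)^{-1}$ and $R_a(z)=(H_a-z)^{-1}$.

\begin{thm}\label{thm:main}
Let $G$ be semisimple.
\begin{enumerate}[1)]
\item The set $\Tp$ is closed and countable. For $\lambda\in\vE$ and $\psi\in\vB$ the limits $R(\lambda\pm\i0)\psi$ exist in the weak$^*$ topology of $\vB^*$. They are weak$^*$ continuous in $\lambda$ and locally uniformly bounded by $C\norm\psi_\vB$.
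\item Every $\lambda\in\vE$ is stationary complete, in the following sense. For each $\psi\in\vB$ there are unique vectors $\Gamma^\pm(\lambda)\psi\in\vG(\lambda)$ such that
\begin{equation}\label{eq:asymp}
R(\lambda\pm\i0)\psi\simeq\bv^\pm[\Gamma^\pm(\lambda)\psi].
\end{equation}
With $\delta(H-\lambda)=(2\pi\i)^{-1}\big(R(\lambda+\i0)-R(\lambda-\i0)\big)$ they obey
\begin{equation}\label{eq:parseval}
\norm{\Gamma^\pm(\lambda)\psi}^2=\inp{\psi,\delta(H-\lambda)\psi}.
\end{equation}
\end{enumerate}
\end{thm}

The space $\vG(\lambda)$ is locally constant on $\vE$. The bound state part of $H_a$ is diagonalized by the operator $F_a$ with fibres
\begin{equation*}
(F_a(\lambda)\psi)(\omega)=(2\pi)^{-d_a/2}2^{-1/2}k^{(d_a-2)/2}\int\e^{-\i k\omega\cdot x}1_{\vH^a(\lambda)}\psi(x)\,\d x,
\end{equation*}
where $1_{\vH^a(\lambda)}$ is the projection onto $\vH^a(\lambda)$.

\begin{thm}\label{thm:cons}
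Let $G$ be semisimple.
\begin{enumerate}[I)]
\item For every $\lambda\in\vE$ there is a unique unitary operator $S(\lambda)$ on $\vG(\lambda)$ with $S(\lambda)\Gamma^-(\lambda)=\Gamma^+(\lambda)$. The functions $\Gamma^\pm(\cdot)$ and $S(\cdot)$ are strongly continuous on $\vE$.
\item For every $\lambda\in\vE$ the wave matrix $\Gamma^-(\lambda)^*$ is a bijection from $\vG(\lambda)$ onto $\{u\in\vB^*\mid(H-\lambda)u=0\}$, and
\begin{equation*}
2\pi\i\,\Gamma^-(\lambda)^*g\simeq\bv^+[S(\lambda)g]-\bv^-[g].
\end{equation*}
\item The maps $\psi\mapsto\Gamma^\pm(\cdot)\psi$ induce unitary operators $\vF^\pm$ from the continuous subspace of $H$ onto $\int_\vE^\oplus\vG(\lambda)\,\d\lambda$, and these diagonalize $H$. For $\psi$ in this subspace and $\psi_a^\pm=F_a^{-1}(\vF^\pm\psi)_a$,
\begin{equation*}
\lim_{T\to\infty}\frac1T\int_0^T\norm[\Big]{\e^{\mp\i tH}\psi-\sum_aJ_a\e^{\mp\i tH_a}\psi_a^\pm}^2\d t=0 .
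\end{equation*}
\end{enumerate}
\end{thm}

Part III) identifies $S(\lambda)$ with the fibre of the time-dependent scattering operator.

\subsection{Comparison with the literature, content of the paper}

De Wit, L\"uscher and Nicolai \cite{dWLN} showed that the spectrum of the $SU(N)$ model is $[0,\infty)$. Born--Oppenheimer expansions along the commuting configurations were carried out in \cite{HS,Ko,FGHHY,HH}, mainly at zero energy and for well separated eigenvalues. They show that the effective dynamics is free to leading order. The idea of expanding the supercharge instead of the Hamiltonian is taken from \cite{FGHHY,HH}. Michishita \cite{Mi} constructed branches of the continuum for prescribed clusters and bound states.

The closest earlier work is that of Qi \cite{Qi1}, continued in \cite{Qi2}. It establishes asymptotic completeness and the absence of singular continuous spectrum for the BFSS model at every finite rank. Weighting derivatives by inverse powers of the matrix radius, and comparing with channels that carry arbitrary internal states, are devices which appear there too. We claim no novelty for the time-dependent content of III). Asymptotic completeness determines the scattering matrix only up to a null set, and so makes no assertion about any given energy. To our knowledge \eqref{eq:asymp}, \eqref{eq:parseval}, I) and II) are new.

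It matters that no condition is placed on the channel eigenstates. The BFSS clusters have a bound state exactly at threshold \cite{OA1}, whose tail decays only polynomially, cf.\ \cite{FGHHY}. According to \cite{OA2} there are also positive eigenvalues, so $\Tp$ is not reduced to $\{0\}$. We do not treat the energies in $\Tp$, the model with $d=2$, the regularity of the kernel of $S(\lambda)$ or the limit $N\to\infty$.

For Schr\"odinger operators, results of the present type are due to Agmon and H\"ormander \cite{AH} (see also \cite{Ho}) for two bodies, to Isozaki \cite{Is} for three, and to Skibsted \cite{Sk1,Sk2} in general. We use the two main steps of \cite{Sk2}. First, a channel localization operator in the sense of Yafaev \cite{Ya} turns $R(\lambda+\i0)\psi$ into $R_a(\lambda+\i0)\psi_a$. The vector $\psi_a$ need not lie in $\vB$, but resolvent bounds coming from convex functions allow it to be approximated by vectors that do. Second, the Borel calculus disposes of the thresholds of $H^a$.

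Three further ingredients are needed. The operators $H$ and $H_a$ act on different spaces, and their difference is not a decaying potential. In Section \ref{sec:BO} we show that they are nevertheless intertwined up to a short-range error on a full cone, in which the clusters may have size proportional to their distance. In Sections \ref{sec:Yaf} and \ref{sec:LAP} we construct gauge invariant Yafaev functions and prove sharp resolvent bounds without a second commutator with the generator of dilations. Finally we replace the iteration over subsystems in \cite{Sk2} by an argument with measures on the sphere at infinity. Sections \ref{sec:transfer}--\ref{sec:proof} contain the two steps mentioned above and this argument. Section \ref{sec:prelim} collects preliminaries, and Appendix \ref{sec:Mourre} contains the Mourre estimate.

\section{Preliminaries}\label{sec:prelim}

Except in Section \ref{sec:proof} the group $G$ may have a centre, so that our results apply to $H_a$ and $H^a$ as well. We write $\inp T_u=\inp{u,Tu}$.

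\subsection{Supercharges}

For a unit vector $\epsilon\in\Sigma$ and $V\in\bX$ let $\cl(V)=\sum_i\theta(\gamma_i\epsilon\otimes V_i)$, so that $\cl(V)^2=|V|^2$. With $p_V=-\i\partial_V$ the supercharge is
\begin{equation*}
Q=D+W,\qquad D=\sum_V\cl(V)p_V,\qquad W=\sum_{i<j}\theta(\gamma_i\gamma_j\epsilon\otimes[X_i,X_j]).
\end{equation*}
It commutes with $G$, and $Q^2=H$ on invariant functions \cite{BRR,dWHN,FGHHY}. Let $\av$ denote the average over $\epsilon$ in an orthonormal basis. Taking traces of $\gamma$-matrices one finds
\begin{equation}\label{eq:av}
D^2=p^2,\quad \av W^2=|F|^2,\quad \av\{D,W\}=-\i\av\sum_V\cl(V)\partial_VW=H_F .
\end{equation}
Hence $H=\av Q^2\ge0$ also on non-invariant functions.

The operator $Q$ is symmetric and of first order, with propagation speed one. By \cite{Ch} all its powers are essentially self-adjoint on $C_c^\infty$, and this defines $H$ on $\vH$. By finite propagation speed the norm of $\e^{\i tQ}$ on $L^2_s=r^{-s}\vH$ is at most $C_s\inp t^{|s|}$. The supercharge of $L_a$ is denoted by $Q_a=D_a+W_a$.

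For a real antisymmetric matrix $A$ put $\fs(A)=\frac14\sum_\zeta\theta(A\zeta)\theta(\zeta)$. Then $[\fs(A),\theta(\zeta)]=\theta(A\zeta)$. If $A$ is complex linear and traceless, $\fs(A)$ is its second quantization. In particular $\xi\in\fg$ acts on $\fF(\fg)$ as $\fs(\ad\xi)$. If $I$ is antisymmetric on $\Sigma\otimes E$ and $I^2=-1$, the lowest eigenvalue of $2\i\fs(I)$ is $-(d-1)\dim E$. It is simple, and in the corresponding state
\begin{equation}\label{eq:twopoint}
\inp{\theta(\zeta)\theta(\zeta')}=\zeta\cdot\zeta'+\i\,\zeta\cdot I\zeta',\qquad \inp{\fs(A)}=\tfrac\i4\tr(A^TI).
\end{equation}

\begin{lemma}\label{lem:Omega}
Let $I_0$ be the rotation of $\R^2$ by $\pi/2$ and let $\varrho$ be a reflection of $\R^2$. For $z\in\R^d\setminus\{0\}$ one can choose a normalized ground state $\Omega(z)\in\fF(\R^2)$ of $2\i\fs\big((\hat z\cdot\gamma)\otimes I_0\big)$ which depends smoothly on $\hat z$, is of even degree and $SO(2)$-invariant, and obeys
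\begin{equation*}
\inp{\Omega,\d\Omega}=0,\qquad \varrho\,\Omega(z)=\Omega(-z).
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{eq:twopoint} the operators $\fs(1\otimes I_0)$ and $\fs(\gamma_i\gamma_j\otimes1)$, $i\ne j$, have expectation zero in each ground state. The first fact gives the $SO(2)$-invariance. The remaining operators generate a representation of $\mathrm{Spin}(d)$ which permutes the ground state lines. The stabilizer of $z$ is connected, so it acts trivially on its line. We can therefore define $\Omega(z)$ by rotating $\Omega(e_1)$, and then $\inp{\Omega,\d\Omega}=0$.

Let $b_1,\dots,b_{(d-1)/2}$ be a complex orthonormal basis of $\ker(\gamma_1-1)$, and let $e$ and $\varrho e$ be unit eigenvectors of $\i I_0$ with eigenvalues $-1$ and $1$. Up to a phase
\begin{equation*}
\Omega(e_1)=\bigwedge_j(b_j\otimes e)\wedge(\gamma_1\gamma_2b_j\otimes\varrho e).
\end{equation*}
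This vector has even degree and is fixed by $\gamma_1\gamma_2\otimes\varrho$. Since $\gamma_1\gamma_2$ is a rotation taking $e_1$ to $-e_1$, and since $\varrho$ commutes with $\mathrm{Spin}(d)$, the last assertion follows.
\end{proof}

\subsection{Channel identifications}\label{subsec:channels}

Fix $a$ with $\bX_a\ne\{0\}$. The space $\fm=\fl_a^\perp$ is the sum of the root planes $\fm_\alpha$, over the positive roots $\alpha$ not vanishing on $\fz_a$. In a suitable orthonormal basis of $\fm_\alpha$ we have $\ad h=\alpha(h)I_0$ for $h\in\fh$. If $v\in\fh^d$ and all these $\alpha(v)\in\R^d$ are non-zero, put $\Omega_v=\bigwedge_\alpha\Omega(\alpha(v))\in\fF(\fm)$. By Lemma \ref{lem:Omega} this does not depend on the bases, on the signs of the roots or on their order.

Let $\bX_a'$ be the set of $x\in\bX_a\setminus\{0\}$ with all these $\alpha(x)\neq0$, and let $\bS_a'=\bS_a\cap\bX_a'$. These are the points of \emph{type $a$}, and their stabilizer in $G$ is $L_a$. The \emph{commuting points}, those where $F=0$, form the set $G\fh^d$. The commuting unit vectors are the disjoint union of the sets $G\bS_a'$, one for each $\vW$-orbit. For $x\in\bX_a'$ define
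\begin{align*}
\fn_x&=\Big\{Y\in\fm^d\Bigm|\sum_i[x_i,Y_i]=0\Big\}=\bigoplus_\alpha\alpha(x)^\perp\otimes\fm_\alpha,\\
\Phi_x(Y)&=\prod_\alpha\Big(\big(|\alpha(x)|/\pi\big)^{(d-1)/2}\e^{-|\alpha(x)||Y_\alpha|^2/2}\Big)\,\Omega_x,\qquad Y\in\fn_x .
\end{align*}
The group $L_a$ acts on $\Omega_x$ by a character. This character is trivial on the maximal torus, hence trivial. Since $N(L_a)$ is generated by $L_a$ and elements normalizing the torus, the family $\Phi_x$ is $N(L_a)$-equivariant.

The submanifold $G\bX_a'$ has normal space $\bX^a\oplus\fn_x$ at $x$. By the tubular neighbourhood theorem, $\bX_a'$ has an $N(L_a)$-invariant conic neighbourhood $\vN_a$ in $\{x+X^a+Y\mid x\in\bX_a',\,Y\in\fn_x\}$ such that $G\times_{N(L_a)}\vN_a\to G\vN_a$ is a diffeomorphism onto an open set. Define the density $\mu_a$ by requiring $\int_{G\vN_a}h\,\d X=\int_{\vN_a}h\mu_a\,\d Z\d Y$ for invariant functions $h$. For an $N(L_a)$-invariant function $v\colon\fl_a^d\to\fF(\fl_a)$ let $J_av$ be the $G$-invariant function that vanishes outside $G\vN_a$ and satisfies
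\begin{equation*}
(J_av)(Z+Y)=\mu_a^{-1/2}\,v(Z)\otimes\Phi_x(Y)\quad\text{on }\vN_a .
\end{equation*}
Here we use $\fF(\fg)=\fF(\fl_a)\otimes\fF(\fm)$.

\subsection{Orders of operators}

A \emph{symbol of order $\sigma$} is a smooth function whose derivatives of order $j$ are $O(r^{\sigma-j})$. Since $|H_F|\le Cr$, each of $p$ and $F$ should be counted as $r^{1/2}$ at bounded energy. Accordingly let $\vD_s$ be the space defined by the seminorms
\begin{equation*}
\norm\psi_{s,n}=\sum_{|\alpha|+|\beta|\le n}\norm{r^{s-(|\alpha|+|\beta|)/2}F^\beta p^\alpha\psi},\qquad n\ge0 .
\end{equation*}
We write $T=\OD(r^\sigma)$ if $T$ and its formal adjoint are continuous from $\vD_s$ to $\vD_{s-\sigma}$ for all $s$. We write $T=\vO(r^\sigma)$ if $T$ is bounded from $L^2_s$ to $L^2_{s-\sigma}$ for all $s$. By interpolation \cite[Theorem 14.1.4]{Ho}, an operator $\vO(1)$ is bounded on $\vB$, $\vB^*$ and $\vB_0^*$. An operator $\vO(r^\sigma)$ with $\sigma<0$ maps $\vB^*$ to $\vB_0^*$.

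\begin{lemma}\label{lem:calc}
Let $f,f_1\in C_c^\infty(\R)$.
\begin{enumerate}[1)]
\item $f(Q)$ is continuous from $L^2_s$ to $\vD_s$ for all $s$.
\item Let $Q'$ be the supercharge of the same or another group, let $T$ be of finite order in the sense of $\OD$, and put $T'=Q'T-TQ$. If $T'f_1(Q)=\vO(r^\sigma)$, then $\big(f(Q')T-Tf(Q)\big)f_1(Q)=\vO(r^\sigma)$. If $T'=\OD(r^\sigma)$, then $f(Q')T-Tf(Q)=\vO(r^\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty$ and $P=r^{s-(j+1)/2}F^\beta p^\alpha$, where $j=|\alpha|+|\beta|\le n$. Since $F$ is quadratic and $H_F$ is linear in $X$, we have $\norm{r^{-1/2}[H,P]\psi}\le C\norm\psi_{s,n+1}$. From $p^2+|F|^2\le H+Cr$ we then get
\begin{equation*}
\norm{pP\psi}^2+\norm{FP\psi}^2\le C\norm\psi_{s,n}\big(\norm{H\psi}_{s,n}+\norm\psi_{s,n+1}\big).
\end{equation*}
Hence $\norm\psi_{s,n+1}\le C(\norm\psi_{s,n}+\norm{H\psi}_{s,n})$, and so $\norm\psi_{s,n}\le C\sum_{j\le n}\norm{H^j\psi}_{L^2_s}$. The group $\e^{\i tQ}$ preserves $C_c^\infty$ and is polynomially bounded on $L^2_s$. Thus 1) follows from $f(Q)=\int\hat f(t)\e^{\i tQ}\d t$ by approximation.

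The first claim in 2) follows from the same formula and
\begin{equation*}
\e^{\i tQ'}T-T\e^{\i tQ}=\i\int_0^t\e^{\i(t-t')Q'}T'\e^{\i t'Q}\,\d t'.
\end{equation*}
For the second take $f_1=1$ on $\supp f$. It remains to estimate $f(Q')T(1-f_1(Q))=f(Q')\big(f_1(Q')T-Tf_1(Q)\big)$, and the first claim applies to its adjoint.
\end{proof}

The lemma covers $f(H)=f(Q^2)$. It shows that $r^{-\sigma}f(H)$ is compact for $\sigma>0$, and that commuting $f(Q)$ with an invariant symbol gains a factor $r^{-1}$. We use these facts without comment. We also note that $f(H)u=f(\lambda)u$ if $u\in\vB^*$ and $(H-\lambda)u=0$. Indeed $f(H)-f(\lambda)=(H-\lambda)h(Q)$, where $h(Q)$ maps $C_c^\infty$ into $\bigcap_s\vD_s$ by the proof of 1).

\section{Reduction to the sub-Hamiltonians}\label{sec:BO}

\subsection{Charts}

Fix $x^0\in\bS_a'$ and write $L=L_a$, $\fl=\fl_a$. A \emph{chart} at $x^0$ is given by the cones
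\begin{align*}
\vC_0&=\{Z\in\fl^d\mid|\hat x-x^0|<\delta,\ |X^a|<\delta|x|\},\\
\vC&=\{Z+Y\mid Z\in\vC_0,\ Y\in\fn_x,\ |Y|<\delta|x|\},
\end{align*}
with $\delta>0$ small. Then $G\times_L\vC\to G\vC$ is a diffeomorphism. The map $U\psi=(|\vW_a|\mu_a)^{1/2}\psi|_\vC$ is unitary from $G$-invariant functions on $G\vC$ to $L$-invariant functions on $\vC$. We identify $\fn_x$ with $\fn_{x^0}$ by the unitary part of the orthogonal projection, and use $(Z,Y)$ as coordinates.

A \emph{cutoff} for the chart is a real invariant symbol $\chi$ of order $0$, homogeneous for $|X|\ge2$, and supported in $\{|X|\ge1\}$ and in a closed subcone of $G\vC$. All estimates in a chart are understood on such closed subcones.

We have $F(Z+Y)=F(Z)+F_1(Z,Y)+F(Y)$, where $F_1=([Z_i,Y_j]+[Y_i,Z_j])_{i<j}$ has components in $\fm$. For $Y\in\fn_x$ one has $|F_1(x,Y)|^2=\sum_\alpha|\alpha(x)|^2|Y_\alpha|^2$. For small $\delta$ the $\fm$-part of $F(X)$ is therefore an injective $X$-dependent linear map applied to $Y$. Consequently
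\begin{equation}\label{eq:Y}
Y=\beta(X)F(X),\qquad\beta\text{ smooth and homogeneous of degree }-1 .
\end{equation}

At $X\in\vC$ every $V\in\bX$ is uniquely of the form $V^\sharp+[\xi,X]$, with $V^\sharp$ tangent to $\vC$ and $\xi\in\fm$. As functions of $X$, the vectors $V^\sharp$ and $\xi$ are homogeneous of degrees $0$ and $-1$. On invariant functions $p_V$ is represented in the chart by
\begin{equation}\label{eq:pV}
p_{V^\sharp}-\i\fs(\ad\xi)+\tfrac\i2\partial_{V^\sharp}\log\mu_a .
\end{equation}
Suppose $Y=0$. If $V\in\fl^d$, then $V^\sharp=V$ and $\xi=0$. If $V\in\fm^d$, then $V^\sharp=\pi_ZV$, where $\pi_Z$ is the projection onto $\fn_x$ along $[\fm,Z]$.

By \eqref{eq:Y} and \eqref{eq:pV}, the seminorms of $\vD_s$ are equivalent in the chart to those given by $r^s$ times monomials in
\begin{equation*}
r^{-1/2}p_Z,\quad r^{-1/2}F(Z),\quad r^{-1/2}p_Y,\quad r^{1/2}Y;\qquad r=\inp Z .
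\end{equation*}
We use the latter seminorms on all of $\vC_0\times\fn_{x^0}$. Note that $Y=\OD(r^{-1/2})$.

The next lemma allows us to verify cancellations at commuting points only.

\begin{lemma}\label{lem:Loj}
The distance from $X\in\bX$ to the set of commuting points is at most $C|F(X)|^{1/2}$. A smooth function $b(Z)$ on $\vC_0$ which is homogeneous of degree $\sigma$ and vanishes at the commuting points is $\OD(r^{\sigma-3/4})$.
\end{lemma}
\begin{proof}
We use induction on $\dim\fg$. The centre plays no role, so we may assume that $\fg$ is semisimple and that $|X|=1$. By compactness we may also assume that $X=Z+Y$ lies in one of finitely many charts. By \eqref{eq:Y}, $|Y|+|F(Z)|\le C|F(X)|$, and the induction hypothesis applies to $\fl$.

It follows that $|b(Z)|\le Cr^{\sigma-1}|F(Z)|^{1/2}\le Cr^{\sigma-3/4}(1+r^{-1/2}|F(Z)|)$. The derivatives of $b$ are symbols of order at most $\sigma-1$, and the Leibniz rule gives the second claim.
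\end{proof}

\subsection{The effective supercharge}

Taylor expansion of \eqref{eq:pV} in $Y$ gives
\begin{equation}\label{eq:expand}
UDU^*=D_a+D_\os+D_0+D_1+\OD(r^{-5/2}),\qquad W=W_a+W_\os+W_2 .
\end{equation}
Here $D_\os=\sum_{V\in\fm^d}\cl(V)p_{\pi_ZV}$, and $W_\os$ and $W_2$ are the parts of $W$ that are linear and quadratic in $Y$. The operator $D_0$ collects the terms of the form $Yp_Y$ and the zeroth order terms at $Y=0$. The operator $D_1$ collects the terms of the form $Yp_Z$. The coefficients of $D_0$ and $D_1$ are homogeneous of degree $-1$ in $Z$. We put
\begin{equation*}
Q_\os=D_\os+W_\os=\OD(r^{1/2}),\qquad Q_1=D_0+D_1+W_2=\OD(r^{-1}),
\end{equation*}
and $H_\os(Z)=\av Q_\os^2\ge0$. The Clifford generators in $Q_a$ anticommute with those in $Q_\os$. Hence $\{Q_a,Q_\os\}$ involves only $Z$-derivatives of the coefficients of $Q_\os$, and
\begin{equation}\label{eq:Hchart}
UHU^*=H_a+H_\os(Z)+\OD(r^{-1/2}).
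\end{equation}

\begin{lemma}\label{lem:osc}
For small $\delta$ the family $\Phi_x$ extends to a smooth $L$-equivariant family $\Phi_Z$, $Z\in\vC_0$, of normalized ground states of $H_\os(Z)$. With $Jv=v(Z)\otimes\Phi_Z(Y)$ we have $H_\os\ge c|Z|(1-JJ^*)$ for some $c>0$. On $L$-invariant functions,
\begin{equation*}
Q_\os J=\OD(r^{-1/4}),\qquad J^*(Q_a+Q_\os+Q_1)J=Q_a+\OD(r^{-7/4}).
\end{equation*}
\end{lemma}
\begin{proof}
\textbf{I} (the ground state). As in \eqref{eq:av},
\begin{equation*}
H_\os(Z)=\sum_{V\in\fm^d}p_{\pi_ZV}^2+|F_1(Z,Y)|^2+h_F(Z).
\end{equation*}
The matrix $h_F(Z)$ is quadratic in the Clifford generators of $\Sigma\otimes\fm$ and homogeneous of degree one in $Z$.

Suppose $Z\in\fh^d$. Then $F_1(Z,[\xi,Z])=0$, so $F_1(Z,\pi_ZV)=F_1(Z,V)$, and $h_F(Z)$ is the $\fm$-part of $H_F(Z)$. The operator $H_\os(Z)$ splits over the roots. For a root $\alpha$ put $z=\alpha(Z)$ and write $Y_\alpha=\pi_ZY'$ with $Y'\in z^\perp\otimes\fm_\alpha$. The corresponding summand is
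\begin{equation*}
p_{Y'}^2+|z|^2|Y'|^2+2\i\fs\big((z\cdot\gamma)\otimes I_0\big).
\end{equation*}
Its lowest eigenvalue is simple and equals $2(d-1)|z|-2(d-1)|z|=0$.

By continuity and scaling, $H_\os(Z)$ has a simple ground state and a gap of size at least $c|Z|$ for all $Z\in\vC_0$. The ground state is a real centred Gaussian times a vector $\Omega_Z$ of even degree. We fix the phase of $\Omega_Z$ by parallel transport along the segment from $x$ to $Z$. For $Z\in\fh^d$ this reproduces the vector of Subsection \ref{subsec:channels}, by Lemma \ref{lem:Omega}. Clearly $J=\OD(1)$ and $[p_Z,J]=\OD(r^{-1})$.

Every commuting $Z$ is $L$-conjugate to a point of $\fh^d$. At such points $H_\os\Phi_Z=0$, and hence $Q_\os\Phi_Z=0$. In general $Q_\os\Phi_Z$ is the Gaussian times a linear form in $|Z|^{1/2}Y$, with coefficients homogeneous of degree $1/2$. Lemma \ref{lem:Loj} gives the first estimate.

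\textbf{II} (the compression). By parity in $Y$ we have $J^*Q_\os J=J^*D_1J=0$. Thus the difference to be estimated is the matrix
\begin{equation*}
b(Z)=J^*(D_a+D_0+W_2)J-D_a,
\end{equation*}
which is smooth, $L$-equivariant and homogeneous of degree $-1$. The operator $D_a+D_0$ is the part of $UDU^*$ of degree zero under dilations of $Y$, so it is symmetric on invariant functions. The skew-adjoint part of $b$ therefore annihilates invariant functions. By Lemma \ref{lem:Loj} it suffices to show that the self-adjoint part of $b(Z)$ vanishes for $Z\in\fh^d$.

Terms with an odd number of Clifford generators from $\Sigma\otimes\fm$ do not contribute. All other terms are linear in the generators from $\Sigma\otimes\fl$, and we show that their coefficients are purely imaginary. There are four kinds.

(i) The commutator of $D_a$ with $J$ contributes the form $\inp{\Omega_Z,\d\Omega_Z}$ on $\fl^d$, since the Gaussian is real and normalized. This form vanishes on $\fh^d$ by Lemma \ref{lem:Omega}. It is invariant under the maximal torus, so it vanishes on the root planes too.

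(ii) The terms $Yp_Y$ and $\frac\i2\partial\log\mu_a$ in \eqref{eq:pV} have purely imaginary expectations in a real Gaussian.

(iii) The covariance of the Gaussian is of the form $\bigoplus_\alpha C_\alpha\otimes1_{\fm_\alpha}$. Hence $[Y_i,Y_j]$ has expectation zero, and $W_2$ does not contribute.

(iv) It remains to consider $-\i\sum_{V\in\fm^d}\cl(V)\fs(\ad\xi)$. Take $V=w\otimes e$ with $w\in\R^d$ and $e\in\fm_\alpha$. Then $\xi$ is a real multiple of $I_0e$. The part of $\fs(\ad\xi)$ that mixes $\fl$ and $\fm$ is $\frac12\sum_{\zeta\in\Sigma\otimes\fl}\theta(\ad\xi\,\zeta)\theta(\zeta)$. Let $\zeta=\epsilon'\otimes h$. By \eqref{eq:twopoint} the real part of the coefficient of $\theta(\zeta)$ is a multiple of $(I_0e)\cdot[I_0e,h]$. This is zero, since $\ad h$ is antisymmetric.
\end{proof}

Given a cutoff $\chi$ we define the comparison operator
\begin{equation*}
K=J^*U\chi .
\end{equation*}
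It maps $\vH$ to the Hilbert space of $H_a$, and it is both $\vO(1)$ and $\OD(1)$.

\begin{proposition}\label{prop:key}
We have $Q_aK-KQ=\OD(r^{-1/4})$. For $f\in C_c^\infty(\R)$ and all $s$ the following maps are continuous:
\begin{subequations}
\begin{align}
(U\chi-JK)f(Q)&\colon L^2_s\to\vD_{s+7/8},\label{eq:keya}\\
\big(Q_aK-KQ-J^*U[Q,\chi]\big)f(Q)&\colon L^2_s\to\vD_{s+9/8}.\label{eq:keyb}
\end{align}
\end{subequations}
\end{proposition}
\begin{proof}
Put $T=J^*(Q_a+Q_\os+Q_1)-Q_aJ^*$. By Lemma \ref{lem:osc}, $T=\OD(r^{-1/4})$ and $TJ=\OD(r^{-7/4})$. The first assertion follows.

Let $\psi\in f(Q)L^2_s$ and $w=(1-JJ^*)U\chi\psi\in\vD_s$. Both $[H,\chi]$ and $[H_a,JJ^*]$ are $\OD(r^{-1/2})$, so \eqref{eq:Hchart} shows that $w'=(H_a+H_\os)w\in\vD_s$. Let $h=h(Z)$ be the weight $r^{s+1/2}$, smoothly cut off at a large radius. Since $H_a\ge0$,
\begin{equation*}
c\norm{r^{1/2}hw}^2\le\inp{H_a+H_\os}_{hw}=\Re\inp{h^2w,w'}+\norm{|\nabla h|w}^2 .
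\end{equation*}
Removing the cutoff we obtain $w\in L^2_{s+1}$.

If $w\in L^2_{s+1}\cap\vD_t$, then $w\in\vD_{(s+1+t)/2}$. To see this, write $\norm{Pw}^2=\inp{w,P^*Pw}$ for the truncated weighted monomials $P$ and use the Cauchy--Schwarz inequality. Three such steps, starting from $t=s$, give \eqref{eq:keya}. Finally $TU\chi\psi=TJK\psi+Tw\in\vD_{s+9/8}$, and together with \eqref{eq:expand} this gives \eqref{eq:keyb}.
\end{proof}

The exponent $9/8>1$ is what makes the problem short-range. By Lemma \ref{lem:calc},
\begin{equation}\label{eq:Kf}
f(Q_a)K-Kf(Q)=\vO(r^{-1/4}),\qquad\big(f(Q_a)K-Kf(Q)\big)f_1(Q)=\vO(r^{-1}).
\end{equation}

The commuting unit vectors can be covered by the $G$-orbits of finitely many arbitrarily small charts. Choose cutoffs $\chi_j$, $j\ge1$, for these charts and a symbol $\chi_0$ with $\sum_{j\ge0}\chi_j^2=1$, such that $|F|\ge c|X|^2$ on $\supp\chi_0$ for $|X|\ge2$. Then $\chi_0=\OD(r^{-\infty})$. The comparison operators are denoted by $K_j$, and in sums over $j$ the index $a$ is that of the $j$'th chart.

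Let $T$ be an invariant first order differential operator which in each chart has the form $T_a+T_{\rm odd}+\OD(r^{\sigma-3/2})$. Here $T_a$ is a first order operator in $Z$ acting on $\fF(\fl)$, $T_{\rm odd}$ is odd in $Y$, and both are $\OD(r^\sigma)$. We have $T=\sum_{j\ge0}\chi_jT\chi_j$ and $J^*T_{\rm odd}J=0$. Hence \eqref{eq:keya} yields, for $f_1,f_2\in C_c^\infty(\R)$,
\begin{equation}\label{eq:compress}
f_1(Q)Tf_2(Q)=\sum_{j\ge1}f_1(Q)K_j^*T_aK_jf_2(Q)+\vO(r^{\sigma-7/8}).
\end{equation}

\section{Yafaev type constructions}\label{sec:Yaf}

\subsection{Admissible functions}

Let $\pi_a$ be the orthogonal projection onto $\bX_a$. We call a function $m$ on $\fh^d$ \emph{flat} if, for every $a$, each point of type $a$ has a conic neighbourhood on which $m=m\circ\pi_a$. The following is Yafaev's construction \cite{Ya}, which builds on \cite{Gr}. We use it in the form \cite[Lemma 3.9]{Sk2}, applied to the subspaces $\bX_a$ and $\{0\}$ of $\fh^d$.

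\begin{lemma}\label{lem:Yaf}
For small $\varepsilon>0$ there is a flat convex function $m_\varepsilon$ on $\fh^d$ which is homogeneous of degree one and smooth away from $0$, and which obeys $|\nabla(m_\varepsilon(v)-|v|)|\le C\sqrt\varepsilon$. Given a point of type $a$, the function $m_\varepsilon$ is a positive multiple of $|\pi_av|$ near that point if $\varepsilon$ is small enough.
\end{lemma}

\begin{defn}
A real $G$-invariant symbol $m$ on $\bX$ of order $l\in\{0,1\}$ is \emph{admissible of degree $l$} if the following conditions hold.
\begin{enumerate}[a)]
\item $m$ vanishes near $0$.
\item On $\fh^d$ and outside a compact set, $m$ is a constant plus a function $m_\infty$ that is homogeneous of degree $l$.
\item Each point of type $a$ has a conic neighbourhood in $\fl_a^d$ on which $m(Z)=m(x)$.
\end{enumerate}
We call $m$ \emph{convex} if its restriction to $\fh^d$ is convex.
\end{defn}

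The restriction of an admissible function to $\fl_a^d$ is admissible for the group $L_a$.

\begin{lemma}\label{lem:adm}
\begin{enumerate}[1)]
\item Any invariant open cone containing $x^0\in\bS_a'$ supports an admissible $\phi$ of degree $0$ which equals $1$ for large $|X|$ in a smaller such cone.
\item For admissible $\phi$ of degree $0$ there is a convex admissible $n$ of degree $1$ with $\nabla^2n\ge|v|\,\nabla\phi\otimes\nabla\phi$ on $\fh^d$.
\item For admissible $m$ of degree $1$ there are finitely many admissible $\phi_i$ of degree $0$ with $\pm\nabla^2m\le|v|\sum_i\nabla\phi_i\otimes\nabla\phi_i$ for large $v\in\fh^d$.
\item There is a convex admissible $\rho\ge0$ of degree $1$ with $\rho\ge c|X|$ for large $|X|$, where $c>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{I} (extension). Let $m$ be a flat $\vW$-invariant smooth function on $\fh^d$ obeying a) and b). Take charts so small that $m=m\circ\pi_a$ on each $\vC_0\cap\fh^d$. On each $G\vC$ consider the invariant function given by $Z+Y\mapsto m(x)$, and patch these functions together by an invariant homogeneous partition of unity near the commuting points.

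If $v\in\vC_0\cap\fh^d$ has type $b$, then $\fl_b\subseteq\fl_a$. For $Z\in\fl_b^d$ near $v$ the local function equals $m(\pi_a\pi_bZ)=m(\pi_bZ)$, whatever the chart. So we obtain an admissible extension of $m$. It stays admissible if we multiply it by an invariant conic cutoff equal to one near the rays through $\supp m\cap\fh^d$, or if we add $\chi_0^2|X|$ cut off near $0$. It therefore suffices to construct flat functions on $\fh^d$. We make them invariant by summing over $\vW$, noting that the stabilizer of a point of type $a$ fixes $\bX_a$ pointwise.

\textbf{II} (degree zero). The map $\varpi=\nabla(m_\varepsilon^2/2)$ is flat and homogeneous of degree one, and $|\varpi(v)-v|\le C\sqrt\varepsilon|v|$. For small $\varepsilon$ it is a multiple of $\pi_a$ near $x^0$. Consider the flat functions $h\circ\varpi$, where $h$ is homogeneous of degree zero and supported near the ray through $x^0$. Among them are the functions needed in 1). There are also finitely many whose gradients span $\bX_a\cap(\pi_av)^\perp$ for $v$ near that ray. This space contains the range of $\nabla^2m_\infty(v)$. After a cutoff in $m_\varepsilon$ near $0$, compactness of the sphere gives 3).

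\textbf{III} (convex functions). Consider $h\circ m_\varepsilon$, where $h\ge0$ is convex, vanishes near $0$ and is affine with positive slope at infinity. This gives 4). Near a point of type $a$ where $h',h''>0$, and for small $\varepsilon$, the Hessian is positive definite on $\bX_a$, which contains $\nabla\phi$. For large $v$ near the ray through that point, the Hessian is at least $c/|v|$ on $\bX_a\cap(\pi_av)^\perp$, which again contains $\nabla\phi$. By compactness a finite sum of such functions satisfies 2).
\end{proof}

\subsection{Commutators}

Fix a real $f_0\in C_c^\infty(\R)$ equal to one on a large interval that contains all energies under consideration. For an invariant symbol $m$ define
\begin{align*}
M[m]&=\i[H,m]=\nabla m\cdot p+p\cdot\nabla m=\{Q,\cl(\nabla m)\},\\
\tM[m]&=f_0(H)M[m]f_0(H),\qquad E[m]=\i[H,\tM[m]].
\end{align*}
For $\phi$ admissible of degree $0$ put $\Lambda_\phi=r^{1/2}M[\phi]f_0(H)$. An index $a$ denotes the same operators for $H_a$, formed with the restrictions of $m$ and $\phi$ to $\fl_a^d$. We fix $\rho$ as in Lemma \ref{lem:adm} and put $\tB=\tM[\rho]$.

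For a chart let $P=p_xKf_0(H)$. Each component of $2p_x$ commutes with $Q_a$ and equals $\{Q_a,\cl(V)\}$ for a constant vector $V$. Hence $p_xf(H_a)=\vO(1)$. By \eqref{eq:keyb} and Lemma \ref{lem:calc},
\begin{equation}\label{eq:pK}
\big(f(H_a)p_xK-p_xKf(H)\big)f_1(H)=\vO(r^{-1/2}).
\end{equation}
In particular $P=\vO(1)$.

\begin{proposition}\label{prop:comm}
Let $m$ be admissible of degree $l$, let $M=M[m]$ and let $f\in C_c^\infty(\R)$. Then
\begin{equation}\label{eq:Mbasic}
Mf(H)=\vO(r^{l-1}),\quad[M,f(H)]=\vO(r^{l-3/2}),\quad KM-M_aK=\OD(r^{l-2}).
\end{equation}
If $l=1$ and the charts of the partition are small enough, then
\begin{equation}\label{eq:force}
E[m]=4\sum_{j\ge1}P_j^*(\nabla_x^2m)P_j+\vO(r^{-9/8}),\qquad[E[m],\tB]=\vO(r^{-9/8}).
\end{equation}
\end{proposition}
\begin{proof}
We take $l=1$. For $l=0$ all orders are lowered by one. The connected centre of $L$ fixes $\fl^d$ pointwise and has no non-zero fixed vector in $\fm^d$. Hence $\nabla m(Z)\in\fl^d$, and $\nabla^2m(Z)$ preserves $\fl^d$ and $\fm^d$. By \eqref{eq:pV} we get $UMU^*=M_a+\OD(r^{-1})$ in any chart, which gives the third relation in \eqref{eq:Mbasic}.

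Next we compute
\begin{equation*}
T=\i[Q,M]=2\sum_V\cl(V)p_{(\nabla^2m)V}-\i\cl(\nabla\Delta m)-2\partial_{\nabla m}W .
\end{equation*}
Take charts in which $m(Z)=m(x)$. The last term is a symbol of order one. It vanishes at $Y=0$, because $\nabla m(Z)$ is central in $\fl$. Taylor expansion in $Y$ gives
\begin{equation*}
UTU^*=T_a+T_{\rm odd}+\OD(r^{-2}),\qquad T_a=\i[Q_a,M_a].
\end{equation*}
Here $T_{\rm odd}$ consists of terms $r^{-1}p_Y$ and $Y$ with coefficients of order zero in $Z$. Thus $T=\OD(r^{-1/2})$, and Lemma \ref{lem:calc} gives the second relation in \eqref{eq:Mbasic}. The first follows from the second and from $M=\{Q,\cl(\nabla m)\}$.

We have $\i[H,M]=QT+TQ$. Apply \eqref{eq:compress} with $\sigma=-1/2$, and use \eqref{eq:keyb} to replace $K_jQ$ by $Q_aK_j$. In the chart $M_a$ acts only on $x$, so
\begin{equation*}
Q_aT_a+T_aQ_a=\i[p_x^2,M_a]=4p_x\cdot(\nabla_x^2m)p_x-\Delta_x^2m .
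\end{equation*}
This proves the first formula in \eqref{eq:force}.

By \eqref{eq:Mbasic}, $p_xKM[\rho]-M_a[\rho]p_xK=\OD(r^{-1/2})$. Moving the energy cutoffs by \eqref{eq:pK} and \eqref{eq:Mbasic}, we get $P_j\tB=\tB_aP_j+\vO(r^{-1/2})$. Since also $[\nabla_x^2m,\tB_a]=\vO(r^{-2})$, the second formula follows from the first.
\end{proof}

For $m$ of degree one, $[M[m],M[\rho]]$ is a first order operator with coefficients of order $-1$. Together with \eqref{eq:Kf} and \eqref{eq:Mbasic} this gives
\begin{equation}\label{eq:inter}
[\tM[m],\tB]=\vO(r^{-1/2}),\qquad K\tM[m]-\tM_a[m]K=\vO(r^{-1/4}).
\end{equation}

\begin{lemma}\label{lem:forms}
Let $u,v\in L^2_\infty=\bigcap_sL^2_s$.
\begin{enumerate}[1)]
\item Let $\phi$ and $n$ be as in Lemma \ref{lem:adm} 2), and put $\phi_R=\phi(\cdot/R)$ and $n_R=Rn(\cdot/R)$. Then, uniformly in $R\ge1$,
\begin{equation}\label{eq:rad}
\norm{\Lambda_{\phi_R}u}^2\le C\inp{E[n_R]}_u+C'\norm{(R+r)^{-9/16}u}^2 .
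\end{equation}
\item Let $m$ and $\phi_i$ be as in Lemma \ref{lem:adm} 3). Then
\begin{equation}\label{eq:form}
|\inp{v,E[m]u}|\le C\tn v\,\tn u,\qquad\tn u=\norm{r^{-9/16}u}+\sum_i\norm{\Lambda_{\phi_i}u}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Choose one partition for all the functions involved. By \eqref{eq:keya} and the preceding proof,
\begin{equation*}
U\chi_jM[\phi]f_0(H)=2J\,\nabla_x\phi\cdot P_j+\vO(r^{-11/8}).
\end{equation*}
Hence $\norm{\Lambda_\phi u}$ and $\sum_j\norm{|x|^{1/2}\nabla_x\phi\cdot P_ju}$ are equivalent, up to an error $C\norm{r^{-9/16}u}$. Now \eqref{eq:force} and the Hessian inequalities of Lemma \ref{lem:adm} give \eqref{eq:form}, and also \eqref{eq:rad} for $R=1$.

The functions $\phi_R$ and $n_R$ are symbols uniformly in $R$, and the same partition serves for all $R$. Every remainder contains a coefficient supported in $\{r\ge cR\}$, so any of its negative powers of $r$ may be replaced by the same power of $R$. Splitting $u$ at $|X|=R$ we obtain \eqref{eq:rad} in general.
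\end{proof}

\section{Non-threshold analysis}\label{sec:LAP}

Let $A=\frac12(X\cdot p+p\cdot X)=\frac12\{Q,\cl(X)\}$. We prove in Appendix \ref{sec:Mourre} that $\Tp$ is closed and countable, and that each $\lambda\notin\Tp$ has a neighbourhood $I$ such that for some $c>0$
\begin{equation}\label{eq:Mourre}
f(H)\i[H,A]f(H)\ge cf(H)^2\quad\text{for all real }f\in C_c^\infty(I).
\end{equation}
The bound on $\Lambda_\phi$ below plays the role of the `$Q$-bounds' of \cite{Sk2}.

\begin{proposition}\label{prop:LAP}
Let $\lambda\notin\Tp$ and let $\phi$ be admissible of degree $0$. For non-real $z$ near $\lambda$ and $\psi\in\vB$,
\begin{equation}\label{eq:LAP}
\norm{R(z)\psi}_{\vB^*}+\norm{\Lambda_\phi R(z)\psi}\le C\norm\psi_\vB .
\end{equation}
\end{proposition}
\begin{proof}
Choose real $f,f_1\in C_c^\infty(I)$ with $f=1$ near $\lambda$ and $f_1=1$ on $\supp f$. The operator $R(z)(1-f(H))$ is uniformly bounded on $\vH$. So we may assume that $\psi\in f(H)L^2_\infty$, and then $u=R(z)\psi\in L^2_\infty$. For symmetric $\Psi$,
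\begin{equation}\label{eq:virialid}
\inp{\i[H,\Psi]}_u=2\Im z\,\inp\Psi_u+2\Im\inp{\Psi u,\psi}.
\end{equation}
Put $\beta=\norm\psi_\vB\norm u_{\vB^*}$. Taking $\Psi=1$ gives $|\Im z|\norm u^2\le\beta$. Taking $\Psi=\tM[n_R]$ and using \eqref{eq:rad} then gives
\begin{equation}\label{eq:rad2}
\norm{\Lambda_{\phi_R}u}^2\le C\beta+C\norm{(R+r)^{-9/16}u}^2 .
\end{equation}
By the case $R=1$ it remains to bound $\norm u_{\vB^*}$.

For that purpose let $\phi$ be a function of $\rho$ which is $0$ near the origin and $1$ near infinity. Put $w_R=(1-\phi_R)u$ and $N^2=\sup_{R\ge R_0}R^{-1}\norm{w_R}^2$. For $R\ge R_0$ the last term in \eqref{eq:rad2} is at most $CR^{-1/8}N^2$, and $\norm{(1-f_1(H))w_R}\le CN$. The constants do not depend on $R_0$. Let $\widetilde A=f_1(H)Af_1(H)=\vO(r)$. By \eqref{eq:Mourre},
\begin{align*}
\tfrac c2\norm{w_R}^2-CN^2&\le2\Im\inp[\big]{\widetilde Aw_R,\,zw_R+(1-\phi_R)\psi+\i M[\phi_R]u}\\
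&\le CR\beta+CR^{1/2}\norm{w_R}\,\norm{\Lambda_{\phi_R}u}.
\end{align*}
With \eqref{eq:rad2} this gives $N^2\le C\beta+CR_0^{-1/8}N^2$. We fix $R_0$ so large that the last term can be absorbed. Since $\norm u_{\vB^*}\le CR_0^{1/2}N$, the bound follows.
\end{proof}

We now introduce a radiation condition, in the spirit of \cite{AIIS}. Fix a smooth function $\eta$ which increases from $0$ on $(-\infty,1]$ to $1$ on $[4,\infty)$, such that $\tilde\eta=(2\eta\eta')^{1/2}$ is smooth, and positive on $(1,4)$. For $u\in\vB^*$ put
\begin{equation*}
\eta_R=\eta(\rho/R),\qquad u_R=R^{-1/2}\tilde\eta(\rho/R)u .
\end{equation*}
The seminorm $\limsup_R\norm{u_R}$ is equivalent to $\norm u_\quo$. For any polynomial $q$ we have $(q(\tB)u)_R=q(\tB)u_R+o(1)$. If $u=f_0(H)u$, then by \eqref{eq:Mbasic}
\begin{equation}\label{eq:flux}
M[\eta_R]u=R^{-1}\eta'(\rho/R)\tB u+o(1)\text{ in }\vB,\qquad\inp{M[\eta_R^2]}_u=\inp\tB_{u_R}+o(1).
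\end{equation}
These errors are uniform on bounded sets of $\vB^*$.

We call $u\in\vB^*$ \emph{outgoing} if $\tB_-u_R\to0$ as $R\to\infty$, where $\tB_-$ is the negative part of the bounded operator $\tB$. The outgoing functions form a closed subspace containing $\vB_0^*$. Incoming functions are defined by the positive part. From here on we treat the upper sign, the lower one being analogous.

\begin{proposition}\label{prop:Sommerfeld}
Let $\lambda\notin\Tp$ and $\psi\in\vB$. As $z\to\lambda$ with $\Im z>0$, the vector $R(z)\psi$ has a weak$^*$ limit $R(\lambda+\i0)\psi$. This limit is the only outgoing solution of $(H-\lambda)u=\psi$.
\end{proposition}
\begin{proof}
By \eqref{eq:LAP} it suffices to show that all weak$^*$ limit points are outgoing and that outgoing solutions are unique.

\textbf{I} (limit points). As before we may take $\psi\in f(H)L^2_\infty$. Let $u=R(z)\psi$. For a real polynomial $q$ put
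\begin{equation*}
h(b)=\int_b^{\norm\tB}q(t)^2\,\d t,\qquad\Psi=-\eta_Rh(\tB)\eta_R\le0 .
\end{equation*}
By \eqref{eq:force} and the convexity of $\rho$,
\begin{equation*}
-\i[H,h(\tB)]=q(\tB)E[\rho]q(\tB)+\vO(r^{-9/8})\ge-Cr^{-9/8}.
\end{equation*}
With \eqref{eq:flux} we obtain $\inp{\i[H,\Psi]}_u\ge-\inp{\tB h(\tB)}_{u_R}-o(1)$. On the other hand \eqref{eq:virialid} gives $\inp{\i[H,\Psi]}_u\le C\norm{\eta_R\psi}_\vB=o(1)$. Both estimates are uniform in $z$.

By ellipticity, weak$^*$ convergence of these vectors implies local $L^2$-convergence. Hence any limit point obeys $\limsup_R\inp{-\tB h(\tB)}_{u_R}\le0$. Now let $q(b)$ tend to $b_-$ uniformly on $[-\norm\tB,\norm\tB]$. Then $-bh(b)\to b_-^4/3$, and so $\tB_-u_R\to0$.

\textbf{II} (uniqueness). Let $u$ be outgoing with $(H-\lambda)u=0$. Then $u=f_0(H)u$. Since $1-\eta_R^2$ has compact support, $\inp{M[\eta_R^2]}_u=0$. By \eqref{eq:flux}, $\inp\tB_{u_R}\to0$, and as $u$ is outgoing, $\tB u\in\vB_0^*$. By \eqref{eq:flux} again, $(H-\lambda)(1-\eta_R)u\to0$ in $\vB$. But \eqref{eq:LAP} implies that $\norm v_{\vB^*}\le C\norm{(H-\lambda)v}_\vB$ for $v\in C_c^\infty$. Hence $u=0$.
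\end{proof}

Since $z$ may approach $\lambda$ in any manner, the boundary values are weak$^*$ continuous. This proves Theorem \ref{thm:main} 1). The bound \eqref{eq:LAP} extends to the boundary values.

\section{Channel localization}\label{sec:transfer}

Fix $\lambda\in\vE$. Let $\vR$ and $\vR_a$ be the norm closures in $\vB^*$ of $R(\lambda+\i0)\vB$ and $R_a(\lambda+\i0)\vB$, respectively. These spaces contain $C_c^\infty$, hence $\vB_0^*$. Their elements are outgoing and are fixed by the energy cutoff $f_0$ modulo $\vB_0^*$.

Consider a chart with cutoff $\chi$. We say that an admissible $m$ of degree one is \emph{subordinate} to $\chi$ if some invariant symbol $\chi'$ of order zero equals $0$ on $\supp m$ and $1$ on $\supp(1-\chi)$. The corresponding channel localization operator is
\begin{equation*}
S_a=f_0(H_a)K\tM[m]=\vO(1).
\end{equation*}

\begin{lemma}\label{lem:transfer}
We have $S_a\vR\subseteq\vR_a$ and $S_a^*\vR_a\subseteq\vR$. For every admissible $m$ of degree one, $\tM[m]\vR\subseteq\vR$.
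\end{lemma}
\begin{proof}
We first estimate
\begin{equation*}
\vK=H_aS_a-S_aH=f_0(H_a)(H_aK-KH)\tM[m]-\i f_0(H_a)KE[m].
\end{equation*}
Write $H_aK-KH=Q_a(Q_aK-KQ)+(Q_aK-KQ)Q$. For $f\in C_c^\infty(\R)$,
\begin{equation*}
[Q,\chi]f(Q)M[m]f_0(H)=[Q,\chi]\,[\chi',f(Q)]M[m]f_0(H)=\vO(r^{-2}).
\end{equation*}
By \eqref{eq:keyb} the first term of $\vK$ is therefore $\vO(r^{-9/8})$. For the second term we use \eqref{eq:form}, together with the following consequence of \eqref{eq:Mbasic}:
\begin{equation*}
\Lambda_\phi K^*f_0(H_a)=r^{1/2}f_0(H)K^*r^{-1/2}\,1_{\vC_0}\Lambda_{\phi,a}+\vO(r^{-1}).
\end{equation*}
Altogether, for $u,v\in L^2_\infty$,
\begin{equation}\label{eq:Kform}
|\inp{v,\vK u}|\le C\tn v_a\tn u,\qquad\tn v_a=\norm{r^{-9/16}v}+\sum_i\norm{1_{\vC_0}\Lambda_{\phi_i,a}v}.
\end{equation}

Let $u=R(\lambda+\i0)\psi$ with $\psi\in L^2_\infty$. We apply \eqref{eq:Kform} to $f_1(H)R(z)\psi$, where $f_1=1$ on $\supp f_0$, and let $z\to\lambda$. By \eqref{eq:LAP} this gives $|\inp{v,\vK u}|\le C\tn v_a\norm\psi_\vB$. By the Riesz representation theorem,
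\begin{equation}\label{eq:psia}
\psi_a:=(H_a-\lambda)S_au=S_a\psi+\vK u=\psi_0+\sum_i\Lambda_{\phi_i,a}^*1_{\vC_0}h_i,
\end{equation}
with $\psi_0\in L^2_{9/16}\subseteq\vB$ and $h_i\in L^2$.

Define $\psi_{a,n}\in\vB$ by replacing $h_i$ by $1_{\{|Z|\le n\}}h_i$. The adjoint of \eqref{eq:LAP} for $H_a$ shows that $R_a(\lambda+\i0)\psi_{a,n}$ converges in $\vB^*$. The limit lies in $\vR_a$ and is an outgoing solution of $(H_a-\lambda)y=\psi_a$.

The function $S_au$ is outgoing as well. Indeed $(S_au)_R=S_au_R+o(1)$. By \eqref{eq:Mbasic} and \eqref{eq:inter} we have $q(\tB_a)S_au_R=S_aq(\tB)u_R+o(1)$ for polynomials $q$, and hence for all continuous $q$. Proposition \ref{prop:Sommerfeld} for $H_a$ now gives
\begin{equation}\label{eq:Salimit}
S_au=\lim_{n\to\infty}R_a(\lambda+\i0)\psi_{a,n}\in\vR_a .
\end{equation}
Since $S_a$ is bounded on $\vB^*$, the first inclusion follows. The second is proved in the same way, with the roles of $H$ and $H_a$ interchanged in \eqref{eq:Kform}. For the third we use \eqref{eq:form} in place of \eqref{eq:Kform}.
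\end{proof}

\begin{lemma}\label{lem:dense}
The space $\tB\vR$ is dense in $\vR$ with respect to $\norm\cdot_\quo$.
\end{lemma}
\begin{proof}
Let $u=R(\lambda+\i0)\psi$. Changing $u$ by an element of $\vH$, we may assume that $u=f_0(H)u$. By Proposition \ref{prop:Sommerfeld}, $\eta_Ru=R(\lambda+\i0)(\eta_R\psi-\i M[\eta_R]u)$. Hence \eqref{eq:flux} gives $\norm u_\quo\le C\norm{\tB u}_\quo$, and this extends to $\vR$.

Put $q_n(b)=(1-b^2/\beta^2)^n$ with $\beta>\norm\tB$. For $u\in\vR$, Lemma \ref{lem:transfer} shows that $q_n(\tB)u\in\vR$ and $u-q_n(\tB)u\in\tB\vR$. Moreover
\begin{equation*}
\norm{q_n(\tB)u}_\quo\le C\norm{\tB q_n(\tB)u}_\quo\le C'\sup_{|b|\le\beta}|bq_n(b)|\,\norm u_\quo\to0 .\qedhere
\end{equation*}
\end{proof}

\section{A squeezing argument}\label{sec:squeeze}

For $u\in\vB^*$ push the measures $R^{-1}1_{\{|X|\le R\}}|u|^2\,\d X$ forward to the unit sphere. We call their weak limit points as $R\to\infty$ the \emph{mass distributions} of $u$. For a Borel subset $\Theta$ of the sphere let $|u|_\Theta^2$ be the supremum of $\nu(\Theta)$ over all mass distributions $\nu$. Then $|\cdot|_\Theta$ is a seminorm bounded by $\norm\cdot_\quo$, with equality for the whole sphere. The sets $\Theta$ with $|u|_\Theta=0$ are stable under countable unions. We use the same notions on $\fl_a^d$.

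Since $\Tp$ is closed, $k$ is bounded and boundedly invertible on $\vH^a(\lambda)$. In particular $\norm{v_a^+[g]}_{\vB^*}\le C\norm g$.

\begin{lemma}\label{lem:modes}
Let $g\in\widetilde\vG_a(\lambda)$.
\begin{enumerate}[1)]
\item The only mass distribution of $v_a^+[g]$ is $\pi\norm{k^{-1/2}g(\omega)}^2\d\omega$ on $\bS_a'$. If $g\in\vG_a(\lambda)$, the only mass distribution of $J_av_a^+[g]$ is the $G$-average of this measure.
\item For a chart at $x^0\in\bS_a'$ let $\chi_\infty$ be the radial limit of $\chi$ on $\bS_a\cap\vC_0$, extended by zero. Then $K^*v_a^+[g]\simeq|\vW_a|^{1/2}J_av_a^+[\Pi_a\chi_\infty g]$.
\item If $g\in\vG_a(\lambda)$ and $m$ is admissible of degree one, then $\tM[m]J_av_a^+[g]\simeq J_av_a^+[2km_\infty g]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity it suffices to consider finite sums of profiles $g_0\otimes u^a$, where $g_0$ is smooth and compactly supported in $\bS_a'$ and $u^a$ is an eigenvector of $H^a$. As $|x|\to\infty$, the mass over $x$ concentrates where $|X^a|+|Y|=o(|x|)$, and there $\norm{\Phi_Z-\Phi_x}\to0$. This gives 1) and 2).

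By a partition of unity on $\bS_a'$, by 2) and by \eqref{eq:inter}, part 3) reduces to showing that $\tM_a[m]v\simeq2km_\infty(\hat x)v$ for $v=v_a^+[g_0\otimes u^a]$. On such waves $f_0(H_a)$ acts as a function of $p_x^2$, and it fixes them modulo $\vB_0^*$. Moreover $f_0(H_a)M_a[m]=\vO(1)$. So we may cut $v$ off to $\{|x|\ge1\}$ and to a narrow cone on which $m(Z)=m(x)$. There the claim follows by differentiating in $x$ and using Euler's identity.
\end{proof}

The next lemma is our version of the squeezing argument of \cite[Section 7]{Sk2}.

\begin{lemma}\label{lem:squeeze}
Let $\bX_a\neq\{0\}$. For every $v\in\vR_a$ there is a unique $g\in\widetilde\vG_a(\lambda)$, the \emph{profile} of $v$, such that $|v-v_a^+[g]|_{\bS_a}=0$. It depends continuously on $v$. The profile of $R_a(\lambda+\i0)\psi$ is $F_a(\lambda)\psi$. Conversely, $v_a^+[g]\in\vR_a$ for all $g\in\widetilde\vG_a(\lambda)$.
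\end{lemma}
\begin{proof}
By Lemma \ref{lem:modes} 1), $|v_a^+[g]|_{\bS_a}$ is equivalent to $\norm g$. Hence profiles are unique, and the functions having one form a closed subspace of $\vB^*$ on which the profile is continuous. The operator $F_a(\lambda)$ is bounded on $\vB$ by the trace theorem \cite{AH}. So it suffices to consider $v=R_a(\lambda+\i0)(\psi_0\otimes\psi^a)$ with $\psi_0\in C_c^\infty(\bX_a;\fF(\fz_a))$ and $\psi^a\in L^2_\infty$.

Put $y_E=(p_x^2+E-\lambda-\i0)^{-1}\psi_0$ for $E\ge0$. We recall three properties of the free resolvent, which follow from its kernel since $d_a\ge3$.
\begin{itemize}
\item The functions $y_E$ are uniformly bounded in $\vB^*(\bX_a)$, also before the limit to the real axis is taken.
\item For $E>\lambda$ the function $y_E$ is in $L^2$.
\item For $E<\lambda$ the function $y_E$ is, modulo $\vB_0^*(\bX_a)$, the spherical wave given by the formulas for $v_a^+$ and $F_a(\lambda)$ with $k=\sqrt{\lambda-E}$.
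\end{itemize}
By the spectral theorem $v=y_{H^a}(x)\psi^a$ and $\norm v_{\vB^*}\le C\norm{\psi^a}$. This formula therefore defines an element of $\vR_a$ for every $\psi^a\in\vH^a$. As $\Tp$ is closed and countable, the Borel calculus reduces the matter to two cases.

In the first case $\psi^a$ is an eigenvector. Then $v\simeq v_a^+[F_a(\lambda)(\psi_0\otimes\psi^a)]$. Such profiles are total in $\widetilde\vG_a(\lambda)$, so this also proves the last assertion of the lemma.

In the second case $\psi^a=f(H^a)\psi'$, where $\psi'\in L^2_\infty$ and $f\in C_c^\infty(\R\setminus(\Tp\cup\{\lambda\}))$. We must show that $|v|_{\bS_a}=0$. By dominated convergence in the spectral variable,
\begin{equation*}
v\simeq|x|^{(1-d_a)/2}\int_{E<\lambda}\e^{\i|x|\sqrt{\lambda-E}}\,h(\hat x,E)f(E)\,\delta(H^a-E)\psi'\,\d E,
\end{equation*}
with $h$ bounded for $E\in\supp f$. Let $\kappa>0$ and $\kappa R\ge1$. By Plancherel's theorem in $|x|$ and by \eqref{eq:LAP} for $H^a$, the squared norm of the right-hand side on $\{|X^a|\le\kappa R\}$ is at most
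\begin{equation*}
C\sup_{E\in\supp f}\norm{1_{\{|X^a|\le\kappa R\}}\delta(H^a-E)\psi'}^2\le C'\kappa R .
\end{equation*}
Hence $|v|_{\bS_a}^2\le C'\kappa$ for every $\kappa>0$.
\end{proof}

Let $v\in\vR_a$ have profile $g$, and consider a chart at a point of $\bS_a'$. For any $v'$, the norm of $UK^*v'$ on the fibre over $Z$ is at most $C|v'(Z)|$. Hence $|K^*v'|_{G\bS_a'}\le C|v'|_{\bS_a}$, and Lemma \ref{lem:modes} 2) gives
\begin{equation}\label{eq:Kstar}
\big|K^*v-|\vW_a|^{1/2}J_av_a^+[\Pi_a\chi_\infty g]\big|_{G\bS_a'}=0 .
\end{equation}

\section{Proof of stationary completeness}\label{sec:proof}

Let $G$ be semisimple and $\lambda\in\vE$. If $m$ is subordinate to $\chi$, then by \eqref{eq:keya}, \eqref{eq:Kf} and Lemma \ref{lem:transfer},
\begin{equation}\label{eq:KS}
K^*S_au\simeq\chi^2f_0(H)\tM[m]u\simeq\tM[m]u,\qquad u\in\vR .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} 2)]
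\textbf{I} (local asymptotics). Let $x^0\in\bS_a'$. Choose a chart at $x^0$ and a cutoff $\chi$ which equals one for $|X|\ge2$ in a cone around $x^0$. Multiply $\rho$, shifted by a constant, by a function from Lemma \ref{lem:adm} 1). This gives an admissible $m$, subordinate to $\chi$, such that $m-\rho$ is constant for large $|X|$ in an invariant open cone containing $x^0$. Let $O\subseteq\bS_a'$ be a $\vW_a$-invariant neighbourhood of $x^0$ whose closure lies in this cone. We claim that for each $u\in\vR$ there is $g\in\vG_a(\lambda)$ with
\begin{equation}\label{eq:local}
|u-J_av_a^+[g]|_{GO}=0 .
\end{equation}

By Lemma \ref{lem:modes} 1), this relation determines $g$ on $O$, and the set of $u$ for which it can be satisfied is closed with respect to $\norm\cdot_\quo$. By Lemma \ref{lem:dense} we may therefore assume that $u=\tB u'$ with $u'\in\vR$. Commuting a conic cutoff through $f_0(H)$ shows that $|u-\tM[m]u'|_{GO}=0$. Since $S_au'\in\vR_a$, the claim follows from \eqref{eq:KS} and \eqref{eq:Kstar}.

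\textbf{II} (global asymptotics). Cover $\bS_a'$ by countably many such sets $O$. The local profiles agree on overlaps, and on any finite union their norm is at most $C\norm u_\quo$. So they define a vector $g_a\in\vG_a(\lambda)$ with $|u-J_av_a^+[g_a]|_{G\bS_a'}=0$. By Lemma \ref{lem:modes} 1) the other terms of $\bv^+[g]$ have no mass on $G\bS_a'$.

No term of $\bv^+[g]$ has mass on the non-commuting unit vectors. The same is true of $u$, because $u\simeq f_0(H)u$ and $\chi_0f_0(H)=\vO(r^{-\infty})$ for every partition. Thus all mass distributions of $u-\bv^+[g]$ vanish, which means that $u\simeq\bv^+[g]$. The mass distributions of the terms of $\bv^+[g]$ are mutually singular. Hence $\norm{\bv^+[g]}_\quo$ is equivalent to $\norm g$, and $g$ is unique. This proves \eqref{eq:asymp}.

\textbf{III} (the Parseval formula). Both sides of \eqref{eq:parseval} are unchanged if $\psi$ is replaced by $f(H)\psi$, where $f=1$ near $\lambda$. So we may assume that $u=R(\lambda+\i0)\psi$ obeys $u=f_0(H)u$. By \eqref{eq:virialid} with $\Psi=1-\eta_R^2$, and by \eqref{eq:flux},
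\begin{equation*}
2\Im\inp{\psi,u}=\lim_{R\to\infty}R^{-1}\inp{u,\tilde\eta(\rho/R)^2\tB u}.
\end{equation*}
Insert \eqref{eq:asymp} and use Lemma \ref{lem:modes} 3). The cross terms vanish in the limit, by mutual singularity. Since $\int\tilde\eta^2=1$, the limit equals
\begin{equation*}
\sum_a\int_{\bS_a}\int_0^\infty\tilde\eta\big(t\rho_\infty(\omega)\big)^2\,2\pi\rho_\infty(\omega)\norm{g_a(\omega)}^2\,\d t\,\d\omega=2\pi\norm g^2 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
\textbf{I} (unitarity). Let $g\in\widetilde\vG_a(\lambda)$. By Lemmas \ref{lem:transfer}, \ref{lem:modes} and \ref{lem:squeeze},
\begin{equation*}
|\vW_a|^{1/2}J_av_a^+[2km_\infty\Pi_a\chi_\infty g]\simeq S_a^*v_a^+[g]\in\vR .
\end{equation*}
As $g$, $m$ and the chart vary, the profiles on the left are total in $\vG_a(\lambda)$. Hence $\Gamma^+(\lambda)$ has dense range, and likewise $\Gamma^-(\lambda)$. By \eqref{eq:parseval} the unitary operator $S(\lambda)$ exists and is unique.

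\textbf{II} (continuity). By \eqref{eq:parseval} and Theorem \ref{thm:main} 1), $\norm{\Gamma^+(\lambda)\psi}$ is continuous. It therefore suffices to prove weak continuity, and we may take $\psi\in L^2_\infty$. Let $g(\lambda)$ be the profile of $S_aR(\lambda+\i0)\psi$. By \eqref{eq:KS}, \eqref{eq:Kstar} and Lemma \ref{lem:modes} 3),
\begin{equation*}
2km_\infty(\Gamma^+(\lambda)\psi)_a=|\vW_a|^{1/2}\Pi_a\chi_\infty g(\lambda).
\end{equation*}
So it is enough to show that $\inp{g_0\otimes u^a,g(\lambda)}$ is continuous for smooth $g_0$ and eigenvectors $u^a\in\vH^a(\lambda)$.

Put $e_\lambda=F_a(\lambda)^*(g_0\otimes u^a)$. This is $u^a$ times a function of $x$. By stationary phase that function, and its derivatives along the generators of rotations, are $O(\inp x^{(1-d_a)/2})$, locally uniformly in $\lambda$. We claim that $\lambda\mapsto1_{\vC_0}\Lambda_{\phi,a}e_\lambda\in L^2$ is continuous for each admissible $\phi$ of degree zero. We treat two parts of $\vC_0$ separately.

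Choose $\kappa>0$ such that $\phi(Z)=\phi(x)$ on the part of $\vC_0$ where $|X^a|\le\kappa|x|$. There $\nabla\phi$ is orthogonal to $x$ for large $|x|$. Hence $|\Lambda_{\phi,a}e_\lambda|\le C\inp x^{-1-d_a/2}|u^a|$, and dominated convergence applies.

For the remaining part take an invariant symbol $\chi''$ of order zero which equals one there for $|Z|\ge1$ and is supported in $\{\kappa|x|/2\le|X^a|\le|x|\}$. By \eqref{eq:Mbasic}, $\chi''\Lambda_{\phi,a}=\Lambda_{\phi,a}\chi''+\vO(r^{-1})$ and $\Lambda_{\phi,a}=\vO(r^{-1/2})$. The function $\lambda\mapsto r^{-1/2}\chi''e_\lambda\in L^2$ is continuous by dominated convergence, because
\begin{equation*}
\int_0^\infty\norm{1_{\{\kappa t/2\le|X^a|\le t\}}u^a}^2\,\frac{\d t}t\le\log(2/\kappa)\norm{u^a}^2 .
\end{equation*}
The claim follows. Note that no decay of $u^a$ was used.

Consequently $\tn{\eta_Re_\lambda}_a\to0$ as $R\to\infty$, locally uniformly in $\lambda$. Let $\psi_a(\lambda)$ be the vector \eqref{eq:psia}. By \eqref{eq:Salimit} and Lemma \ref{lem:squeeze},
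\begin{equation*}
\inp{g_0\otimes u^a,g(\lambda)}=\lim_{n\to\infty}\inp{e_\lambda,\psi_{a,n}(\lambda)}=\lim_{R\to\infty}\inp{(1-\eta_R)e_\lambda,\psi_a(\lambda)}.
\end{equation*}
For fixed $R$ the last pairing is continuous in $\lambda$. Since $|\inp{v,\psi_a(\lambda)}|\le C\tn v_a$ locally uniformly in $\lambda$, the last limit is locally uniform. Thus $\Gamma^\pm(\cdot)$ are strongly continuous. So is $S(\cdot)$, being unitary and determined on the dense range of $\Gamma^-(\cdot)$.

\textbf{III} (generalized eigenfunctions). For $g=\Gamma^-(\lambda)\psi$ we have $\Gamma^-(\lambda)^*g=\delta(H-\lambda)\psi$ by \eqref{eq:parseval}. This function solves $(H-\lambda)u=0$ and has the stated asymptotics by \eqref{eq:asymp}. Both facts extend to all $g$ by density, and the asymptotics imply injectivity.

Conversely let $u\in\vB^*$ solve $(H-\lambda)u=0$. Let $\psi\in\vB$ and $y=R(\lambda-\i0)f(H)\psi$, where $f=1$ near $\lambda$ and $f_0=1$ on $\supp f$. By \eqref{eq:flux},
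\begin{equation*}
|\inp{u,\psi}|=\lim_{R\to\infty}|\inp{u,M[\eta_R]y}|\le C\norm y_\quo\le C'\norm{\Gamma^-(\lambda)\psi}.
\end{equation*}
By the Riesz representation theorem, $u$ is in the range of $\Gamma^-(\lambda)^*$.

\textbf{IV} (time evolution). By \eqref{eq:parseval} and Stone's formula, $\vF^\pm$ are isometric on the continuous subspace. Clearly $\Gamma^\pm(\lambda)f(H)=f(\lambda)\Gamma^\pm(\lambda)$. Since every $\Gamma^\pm(\lambda)$ has dense range, $\vF^\pm$ are onto.

It suffices to prove the limit relation, with the upper sign, for $\psi\in f(H)L^2_\infty$ and $f\in C_c^\infty(\vE)$. We have $2\pi\i F_a(\lambda)^*g\simeq v_a^+[g]-v_a^-[g]$, even in the Besov space of the variable $x$. By this and \eqref{eq:asymp}, the vector in III) has the form
\begin{equation*}
\int\e^{-\i t\lambda}\big(w(\lambda)+\bv^-[g'(\lambda)]\big)\,\d\lambda .
\end{equation*}
Here $w(\lambda)\in\vB_0^*$ and $g'(\lambda)\in\vG(\lambda)$ are bounded functions with compact support in $\vE$.

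The contribution of $g'$ tends to zero in $\vH$ as $t\to+\infty$. This follows from non-stationary phase for smooth $g'$ involving finitely many eigenvectors, and in general from Plancherel's theorem in $|x|$. For $w$, Plancherel's theorem in $t$ and dominated convergence give, for any $C>0$,
\begin{equation*}
\frac1T\int_\R\norm[\Big]{1_{\{|X|\le CT\}}\int\e^{-\i t\lambda}w(\lambda)\,\d\lambda}^2\d t=\frac{2\pi}T\int\norm{1_{\{|X|\le CT\}}w(\lambda)}^2\d\lambda\to0 .
\end{equation*}
Finally, for $0\le t\le T$ the norms of $\e^{-\i tH}\psi$ and $J_a\e^{-\i tH_a}\psi_a^+$ on $\{|X|>CT\}$ are small if $C$ is large. For the former this holds because $\i[H,r]=\{Q,\cl(\nabla r)\}$ is bounded at bounded energy. For the latter it holds because the motion in $x$ is free and the internal state is bound.
\end{proof}

\appendix
\section{The Mourre estimate}\label{sec:Mourre}

Put $\sC=\i[H,A]$. The proof below follows the induction of Froese and Herbst \cite{FH}, with Section \ref{sec:BO} in place of the usual partition of unity.

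\begin{proposition}
For every compact connected $G$ the following holds.
\begin{enumerate}[1)]
\item For real $f\in C_c^\infty(\R)$ the form $f(H)\sC f(H)$ on $L^2_\infty$ is bounded on $\vH$. Thus $\sC_I=1_I(H)\sC1_I(H)$ is defined for bounded intervals $I$.
\item For $\lambda\in\R$ and $\varepsilon>0$ there is a neighbourhood $I$ of $\lambda$ with $\sC_I\ge-\varepsilon1_I(H)$.
\item The set $\Tp$ is closed and countable. Each $\lambda\notin\Tp$ has a neighbourhood $I$ with $\sC_I\ge c1_I(H)$ for some $c>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\dim\fg$. The case $\fg=0$ is trivial.

\textbf{I} (non-trivial centre). Here $H=p_x^2+H'$ and $\sC=2p_x^2+\sC'$, where the primes refer to $[\fg,\fg]$, and the set $\Tp$ is that of $H'$. Part 1) is clear, since $0\le H'\le H$. We diagonalize $p_x$. By compactness, 2) for $H'$ holds with intervals of a uniform length on bounded sets. The same is true of 3) on compact sets disjoint from $\Tp$. This gives 2) for $H$. For 3) let $\delta$ be half the distance from $\lambda$ to $\Tp$. Where $p_x^2\le\delta$ we use 3) for $H'$, and where $p_x^2>\delta$ we use 2) for $H'$ with $\varepsilon=\delta$.

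\textbf{II} (reduction for semisimple $\fg$). Now $\dim\fl_a<\dim\fg$ in every chart. We have $\sC=QT+TQ$ with $T=\i[Q,A]=D-2W$. By \eqref{eq:expand}, formula \eqref{eq:compress} applies with $\sigma=1/2$ and $T_a=D_a-2W_a$. By the second relation in \eqref{eq:Kf}, the energy cutoffs can be moved through $K_j$ at the cost of an error $\vO(r^{-1/2})$. Take $f_1=1$ on $\supp f$, and let $\sC_a$ be the commutator for $H_a$. Modulo compact operators we obtain
\begin{align*}
f(H)\sC f(H)&=\sum_jf_1(H)K_j^*f(H_a)\sC_af(H_a)K_jf_1(H),\\
f(H)^2&=\sum_jf_1(H)K_j^*f(H_a)^2K_jf_1(H).
\end{align*}
This proves 1). Let $\mathcal T$ be the union of the sets $\Tp$ of the groups $L_a\ne G$. It is closed and countable, and $\Tp=\mathcal T\cup\sigma_{\rm pp}(H)$. By the induction hypothesis, each $\lambda$ has a neighbourhood $I$ with
\begin{equation}\label{eq:Mcompact}
\sC_I\ge c1_I(H)-1_I(H)T_01_I(H),\qquad T_0\text{ compact}.
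\end{equation}
Here we can take $c=-\varepsilon$ for any given $\varepsilon>0$, and we can take $c>0$ if $\lambda\notin\mathcal T$.

\textbf{III} (the virial theorem). Let $u$ and $v$ be eigenvectors with the same eigenvalue $\lambda$, and let $f(\lambda)=1$. Put $\widetilde A=f(H)Af(H)=\vO(r)$ and $\widetilde H=(H-\lambda)f_1(H)$. On $L^2_\infty$ we have $\i[\widetilde H,\widetilde A]=f(H)\sC f(H)$. Let $h_R=h(|X|/R)$, where $h\in C_c^\infty(\R)$ equals one near zero. The operators $r[\widetilde H,h_R]$ are uniformly bounded and tend to zero on $L^2_\infty$, hence strongly on $\vH$. So $r\widetilde Hh_Ru\to0$, and likewise for $v$. Evaluating the commutator between $h_Ru$ and $h_Rv$ and letting $R\to\infty$, we get $\inp{u,\sC_Iv}=0$.

\textbf{IV} (conclusion). By \eqref{eq:Mcompact} and the virial theorem, the eigenvalues of $H$ cannot accumulate outside $\mathcal T$. Hence $\Tp$ is closed and countable. If $\lambda\notin\Tp$, the compact term in \eqref{eq:Mcompact} tends to zero in norm as $I$ shrinks. This gives 3).

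For 2) let $P=1_{\{\lambda\}}(H)$. Choose a finite rank projection $P'\le P$ with $\norm{T_0(P-P')}\le\varepsilon$. Then shrink $I$ until $\norm{T_0(1_I(H)-P)}$ and $\norm{P'\sC_I(1_I(H)-P)}$ are at most $\varepsilon$. Since $P\sC_IP=0$,
\begin{equation*}
\sC_I=(1_I(H)-P')\sC_I(1_I(H)-P')+2\Re\big(P'\sC_I(1_I(H)-P)\big)\ge-5\varepsilon1_I(H).\qedhere
\end{equation*}
\end{proof}

\end{document}
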